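\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title[Connective $K$-theory via characters]{On connective $K$-theory of elementary abelian $2$-groups and characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\hz}{H\zed}
\newcommand{\qfrak}{\mathfrak{Q}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\tors}{\mathbf{tors}_v\,}
\newcommand{\cotors}{\mathbf{cotors}_v\,}
\newcommand{\ann}{\mathbf{ann}_v\,}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Pz}{\overline{P}_{\zed}}
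\newcommand{\Ptwo}{\overline{P}_{\zed_2}}
\newcommand{\Pbar}{\overline{P}_{\field}}
\newcommand{\Ibar}{\overline{I}_{\field}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
A short proof is given of Powell's description of $ku^*(BV_+)$ and $ku_*(BV_+)$ as functors of an elementary abelian $2$-group $V$. The natural isomorphisms are written down using Euler classes and classes coming from $B\zed/2$, and are checked by means of a congruence for characters of the integral group ring. No use is made of Ossa's splitting, of the Atiyah--Segal theorem, or of the structure theory of functor categories.
\end{abstract}

\maketitle

\section{Introduction}

The connective complex $K$-theory of an elementary abelian $2$-group $V$ is assembled from ordinary cohomology and from the augmentation filtration of a group ring. The additive answer is given by Ossa's splitting of $ku\wedge BV$ \cite{ossa}, which has been reproved several times \cite{jw,bruner,bmss}; multiplicative structure and duality were analysed by Bruner and Greenlees \cite{bg}. The splitting depends on a basis of $V$, so it does not describe the maps induced by homomorphisms. These were determined by Powell \cite[Theorems 5.19 and 5.22]{powell}, who identified the functors $V\mapsto ku^*(BV_+)$ and $V\mapsto ku_*(BV_+)$.

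This paper gives an elementary proof of both of Powell's theorems in full (Theorems \ref{thm:cohom} and \ref{thm:hom}). It rests on the fact that an element of the augmentation ideal of $\zed[V]$ lies in the $d$th power of that ideal exactly when its character values are all divisible by $2^d$ (Proposition \ref{prop:char}).

In cohomology, Euler classes define a filtered map out of the group ring of the dual of $V$. On the $d$th graded piece, this map is the character divided by $2^d$, hence is bijective. In homology, the classes obtained from $B\zed/2$ along the elements of $V$ define a map out of the augmentation ideal of $\zed[V]$. The congruence bounds its kernel and a comparison of orders finishes the proof. The congruence also gives, by an explicit pairing, the self-duality which enters the homological statement (Corollary \ref{cor:dual}).

These arguments replace the following ingredients of \cite{powell}: the uniserial structure of the standard injective and projective functors, an induction in the Grothendieck group of the functor category, an inductive proof of self-duality, a Noetherian bound on the Bott torsion, and the Atiyah--Segal theorem. Only the standard facts listed in Section \ref{subsect:recall} and general properties of (co)homology theories are assumed.

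Several ideas are taken from earlier work. The strategy of passing through the homology of the first $k$-invariant is Powell's, and Lemma \ref{lem:lift} is the formal implication in \cite[Proposition 5.12]{powell}. Bruner and Greenlees \cite[Chapter 4]{bg} treat $Q_0$ and $Q_1$ as Koszul differentials. Powell's later paper \cite{powell_bpn}, on $BP\langle n\rangle$-cohomology, lifts classes by means of the complex orientation and proves a Margolis-type result on multi-Koszul complexes; Lemma \ref{lem:koszul} is an argument of that kind for two operators. The augmentation quotients of $\zed[V]$ are classical \cite{pv,bv}, and congruences like the one above are familiar for signatures of quadratic forms. The contribution here is the use of characters, together with explicit maps, to obtain all the functorial identifications directly. The local cohomology spectral sequence, to which the two theorems are applied in \cite{powell}, is not revisited.

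\tableofcontents

\section{Background}

\subsection{Definitions and notation}

Throughout, $\field=\field_2$ and $V$ is an $\field$-vector space of finite dimension $r$, with dual $V^\sharp$. Naturality refers to all linear maps. Elements $g\in V$ and $x\in V^\sharp$ are also regarded as homomorphisms $\zed/2\to V$ and $V\to\zed/2$. The dual of a functor $F$ is $DF(V)=\mathrm{Hom}(F(V^\sharp),\zed/2^\infty)$.

All (co)homology is reduced, so that $ku^*(BV_+)=\zed[v]\oplus ku^*(BV)$, where $v$ is the Bott element. For a $\zed[v]$-module $M$, write $\ann M$ for the kernel of $v$, $\tors M$ for the submodule of elements killed by a power of $v$, and $\cotors M$ for $M/\tors M$.

\begin{nota}
As in \cite{powell}:
\begin{enumerate}
\item $\Pz(V)$, $\Ptwo(V)$ and $\Pbar(V)$ are the augmentation ideals of $\zed[V]$, $\zed_2[V]$ and $\field[V]$, where $\zed_2$ is the ring of $2$-adic integers. A superscript $d$ indicates the $d$th power, read as the ideal itself for $d\le 1$.
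\item $R^d_\zed=\Pz/\Pz^{d+1}$ and $q_d\Pbar=\Pbar/\Pbar^{d+1}=R^d_\zed/2$.
\item $\Ibar(V^\sharp)$ is the space of functions $V\to\field$ vanishing at $0$, which is dual to $\Pbar(V)$. The subspace $p_d\Ibar(V^\sharp)$ is the annihilator of $\Pbar^{d+1}(V)$, and so is dual to $q_d\Pbar(V)$.
\end{enumerate}
\end{nota}

For $g\in V$, set $\eps_g=[0]-[g]$; these elements span $\Pz(V)$ and satisfy $\eps_g^2=2\eps_g$. For use in proofs, choose dual bases $g_1,\dots,g_r$ of $V$ and $x_1,\dots,x_r$ of $V^\sharp$. For $J\subset\{1,\dots,r\}$, put $\eps_J=\prod_{j\in J}\eps_{g_j}$ and $x_J=\prod_{j\in J}x_j$. The $\eps_J$ with $J\ne\emptyset$ form a basis of $\Pz(V)$.

\begin{lem}\label{lem:basis}
The functions $x_J$ with $1\le|J|\le d$ form a basis of $p_d\Ibar(V^\sharp)$.
\end{lem}

\begin{proof}
The functions $x_J$ form the basis dual to the basis $(\eps_J)$ of $\field[V]$: this is immediate for $r=1$, and follows in general by taking tensor products. Since $\eps_g^2=0$ in $\field[V]$, the ideal $\Pbar^{d+1}(V)$ is spanned by the $\eps_J$ with $|J|>d$.
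\end{proof}

\subsection{Recollections}\label{subsect:recall}

Let $\rho:\hz\to H\field$ be reduction modulo $2$.

\begin{enumerate}
\item[(a)] There is a cofibre sequence $\Sigma^2ku\xrightarrow{v}ku\xrightarrow{\pi}\hz\xrightarrow{\delta}\Sigma^3ku$. The first $k$-invariant $\qfrak=\pi\delta$ satisfies $\rho\qfrak=Sq^3\rho=Q_1\rho$ \cite[III.16]{adams}.

\item[(b)] The spectrum $ku$ is complex oriented. The Euler classes of line bundles satisfy $\pi e(L)=c_1(L)$ and $e(L\otimes L')=e(L)+e(L')-v\,e(L)e(L')$ \cite[II.2]{adams}. The line bundle $L_x$ on $BV$ given by the character $(-1)^x$, for $x\in V^\sharp$, has $\rho c_1(L_x)=x^2$.

\item[(c)] The ring $S=H\field^*(BV_+)$ is $\field[x_1,\dots,x_r]$. The Milnor operations $Q_0,Q_1$ are commuting derivations of square zero, with $Q_0x_j=x_j^2$ and $Q_1x_j=x_j^4$; they act on mod $2$ homology by their transposes. By the K\"unneth theorem, $\hz^*(BV)$ and $\hz_*(BV)$ are killed by $2$. Thus $\rho$ embeds each of them in reduced mod $2$ (co)homology as $\Ker Q_0=\im Q_0$.

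\item[(d)] The Koszul complex of a regular sequence is exact in positive homological degrees \cite[Corollary 1.6.14]{bh}.
\end{enumerate}

\section{Characters of the integral group ring}

This section contains all that is needed about the augmentation filtration. For $a=\sum_ga_g[g]\in\zed[V]$ and $x\in V^\sharp$, set
\[
\hat a(x)=\sum_{g\in V}a_g(-1)^{x(g)}.
\]
The map $a\mapsto\hat a(x)$ is a ring homomorphism. It sends $\eps_g$ to $0$ or $2$ according as $x(g)$ is $0$ or $1$. Hence $\hat a$ is divisible by $2^d$ for $a\in\Pz^d(V)$, and
\[
\sigma_d(a)=2^{-d}\hat a \bmod 2
\]
defines a natural map $\sigma_d:\Pz^d/\Pz^{d+1}\to\Ibar$. For $h_1,\dots,h_d\in V$, it sends $\eps_{h_1}\cdots\eps_{h_d}$ to the product $h_1\cdots h_d$ of linear functions on $V^\sharp$.

\begin{prop}\label{prop:char}
For $d\ge1$:
\begin{enumerate}
\item $\sigma_d$ is an isomorphism from $\Pz^d/\Pz^{d+1}$ onto $p_d\Ibar$;
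\item an element $a\in\Pz(V)$ lies in $\Pz^d(V)$ if and only if $2^d$ divides $\hat a(x)$ for all $x\in V^\sharp$;
\item $\Ptwo^d\cong\lim_k\Pz^d/\Pz^k$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\Pz^d(V)$ is spanned by the monomials of degree at least $d$ in the $\eps_{g_j}$. A monomial of degree $m$ which involves exactly the indices in $J$ equals $2^{m-|J|}\eps_J$. Therefore $\Pz^d(V)$ has basis
\[
2^{\max(d-|J|,\,0)}\,\eps_J,\qquad J\neq\emptyset,
\]
and $\Pz^d(V)/\Pz^{d+1}(V)$ is the $\field$-vector space on the elements $2^{d-|J|}\eps_J$ with $1\le|J|\le d$. Their images under $\sigma_d$ are the functions $\prod_{j\in J}g_j$, which form a basis of $p_d\Ibar(V)$ by Lemma \ref{lem:basis}. This proves (1).

If $a$ lies in $\Pz^k(V)$ but not in $\Pz^{k+1}(V)$, with $1\le k<d$, then (1) shows that $\hat a$ is not divisible by $2^{k+1}$. This proves (2). For (3), the displayed basis gives $2^k\Pz(V)\subset\Pz^k(V)\subset2^{k-r}\Pz(V)$ for $k\ge r$, so the augmentation filtration defines the $2$-adic topology.
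\end{proof}

\begin{cor}\label{cor:dual}
There are natural isomorphisms $R^d_\zed\cong DR^d_\zed$, for $d\ge1$, under which the map $R^d_\zed\to R^{d+1}_\zed$ induced by multiplication by $2$ is dual to the projection $R^{d+1}_\zed\to R^d_\zed$. In particular, the sequence
\[
0\to R^d_\zed\xrightarrow{2}R^{d+1}_\zed\to q_{d+1}\Pbar\to0
\]
is exact.
\end{cor}

\begin{proof}
Define a natural pairing of $a\in\Pz(V)$ with $a'\in\Pz(V^\sharp)$ by
\[
\langle a,a'\rangle_d=2^{-d-1}\sum_{g,x}a_g\,a'_x\,(-1)^{x(g)}\ \in\ \zed[\tfrac12]/\zed=\zed/2^\infty .
\]
Since $\langle a,\eps_x\rangle_d=-2^{-d-1}\hat a(x)$, the left kernel is $\Pz^{d+1}(V)$, by Proposition \ref{prop:char}(2). By symmetry, the right kernel is $\Pz^{d+1}(V^\sharp)$. The finite groups $R^d_\zed(V)$ and $R^d_\zed(V^\sharp)$ are thus perfectly paired. Finally, $\langle2a,a'\rangle_{d+1}=\langle a,a'\rangle_d$, and the dual of a surjection is injective.
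\end{proof}

\section{The Milnor derivations as Koszul differentials}

Let $\calh^*$ and $\calh_*$ denote $\Ker\qfrak/\im\qfrak$, formed in $\hz^*(BV)$ and in $\hz_*(BV)$ respectively. This section calculates both, with explicit generators. By (a) and (c), $\calh^*$ is the positive degree part of $(\Ker Q_0\cap\Ker Q_1)/Q_1Q_0S$.

\subsection{The cohomological complex}

Put $y_j=x_j^2$ and $A=\field[y_1,\dots,y_r]$. Then $S=\bigoplus_{w\ge0}S_{(w)}$, where $S_{(w)}$ is the free $A$-module on the monomials $x_J$ with $|J|=w$. The operators $Q_0,Q_1$ are $A$-linear, and
\[
Q_0x_J=\sum_{j\in J}y_j\,x_{J\setminus\{j\}},\qquad Q_1x_J=\sum_{j\in J}y_j^2\,x_{J\setminus\{j\}}.
\]
These are the Koszul differentials of the regular sequences $(y_j)$ and $(y_j^2)$, so both are exact at $S_{(w)}$ for $w>0$.

\begin{lem}\label{lem:koszul}
If $w>0$ and $f\in S_{(w)}$ is killed by $Q_0$ and $Q_1$, then $f\in Q_1Q_0S_{(w+2)}$.
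\end{lem}

\begin{proof}
Take $f$ homogeneous of degree $n$ and use induction on $n$; for $n<0$ there is nothing to prove. Write $f=Q_1f_1$, with $f_1\in S_{(w+1)}$ of degree $n-3$. The element $Q_0f_1\in S_{(w)}$ has degree $n-2$ and is killed by both operators. By induction, $Q_0f_1=Q_0Q_1f_2$ with $f_2\in S_{(w+2)}$. Hence $f_1+Q_1f_2=Q_0f_3$ with $f_3\in S_{(w+2)}$, and applying $Q_1$ gives $f=Q_1Q_0f_3$.
\end{proof}

\begin{prop}\label{prop:Hcohom}
The group $\calh^n$ is zero unless $n=2d>0$. In that case, evaluation of polynomials on $V$ gives a natural isomorphism $\calh^{2d}\cong p_d\Ibar(V^\sharp)$. The group $\calh^{2d}$ is spanned by the classes $c_1(L_{z_1})\cdots c_1(L_{z_d})$ with $z_i\in V^\sharp$, and such a class corresponds to the function $z_1\cdots z_d$.
\end{prop}

\begin{proof}
A polynomial $f\in S^n$ restricts along $g:\zed/2\to V$ to $f(g)t^n$ in $H\field^*(B\zed/2_+)=\field[t]$. Since $Q_1Q_0=0$ on $\field[t]$, evaluation kills $Q_1Q_0S$, and so is defined on $\calh^n$.

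By Lemma \ref{lem:koszul}, $\calh^*$ is the positive degree part of $A/Q_1Q_0S_{(2)}$. The ideal $Q_1Q_0S_{(2)}$ is generated by the elements $Q_1Q_0(x_ix_j)=y_iy_j^2+y_i^2y_j$. Modulo these, a monomial in the $y_j$ depends only on its degree and on the set $J$ of indices which it involves. Thus $\calh^{2d}$ is spanned by one monomial for each $J$ with $1\le|J|\le d$. That monomial evaluates to the function $x_J$, so Lemma \ref{lem:basis} gives the isomorphism. The last statement holds because $\rho c_1(L_z)=z^2$, which equals $z$ as a function.
\end{proof}

\subsection{The homological complex}

For $d\ge1$, let $b_d$ be the non-zero element of $\hz_{2d-1}(B\zed/2)$. It is killed by $\qfrak$ for degree reasons.

\begin{prop}\label{prop:Hhom}
The group $\calh_n$ is zero unless $n=2d-1>0$. In that case, there is a natural isomorphism $\calh_{2d-1}\cong q_d\Pbar(V)$ which sends the class of $g_*b_d$ to that of $\eps_g$, for every $g\in V$. In particular, the $g_*b_d$ span $\calh_{2d-1}$.
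\end{prop}

\begin{proof}
By (c), $\hz_n(BV)$ is the linear dual of $H\field^n(BV)/\im Q_0$, and $Q_0$ maps this quotient isomorphically onto $\hz^{n+1}(BV)$. These identifications are natural and commute with $Q_1$. Hence $\calh_n$ is dual to $\calh^{n+1}$, and Proposition \ref{prop:Hcohom} gives the vanishing and the isomorphism. For $f\in\hz^{2d}(BV)\subset S^{2d}$,
\[
\langle g_*b_d,f\rangle=\langle b_d,g^*f\rangle=f(g),
\]
and this is also the value of $\eps_g$ on the function $f$.
\end{proof}

\begin{rem}
In the notation of \cite{powell}, $\hz^n(BV)$, $(\im\qfrak)^n$ and $(\Ker\qfrak)^n$ are the values on $V^\sharp$ of $K_n$, $L_n$ and $\tilde L_n$, for $n>0$. The duality just used gives $(\im\qfrak)_n\cong DL_{n+4}(V)$ and $(\Ker\qfrak)_n\cong D(K_{n+1}/L_{n+1})(V)$, for $n>0$.
\end{rem}

\section{Connective $K$-cohomology and $K$-homology}

The generators of $\calh^*$ and $\calh_*$ found above lift to $ku$. This determines the Bott torsion, and the same lifts then identify the cotorsion.

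\subsection{A lifting criterion}

\begin{lem}\label{lem:lift}
Let $M$ be $ku^*(X)$ or $ku_*(X)$, for a spectrum $X$, and suppose that every class of $\Ker\qfrak/\im\qfrak$ is represented in $\pi(M)$. Then $\tors M=\ann M$, and $\pi$ induces isomorphisms
\[
\tors M\cong\im\qfrak,\qquad M/v\cong\Ker\qfrak,\qquad(\cotors M)/v\cong\Ker\qfrak/\im\qfrak.
\]
Moreover, the following is a pullback of short exact sequences:
\begin{equation}\label{eqn:pullback}
\vcenter{\xymatrix{
0\ar[r]&\tors M\ar[r]\ar[d]_\cong&M\ar[r]\ar@{->>}[d]^\pi&\cotors M\ar[r]\ar@{->>}[d]&0\\
0\ar[r]&\im\qfrak\ar[r]&\Ker\qfrak\ar[r]&(\cotors M)/v\ar[r]&0.
}}
\end{equation}
\end{lem}

\begin{proof}
By (a), $\Ker\pi=vM$, $\Ker\delta=\pi(M)$ and $\im\delta=\ann M$. Always $\im\qfrak\subset\pi(M)\subset\Ker\qfrak$, so the hypothesis gives $\pi(M)=\Ker\qfrak$. Thus $\pi\delta h=0$ implies $\delta h=0$; that is, $\pi$ maps $\ann M$ isomorphically onto $\im\qfrak$. In particular $\ann M\cap vM=0$, so $v^2m=0$ implies $vm=0$, and $\tors M=\ann M$. The third isomorphism is the quotient of the second by the first. A morphism of short exact sequences which is bijective on the left-hand terms is a pullback.
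\end{proof}

Passing from $BV$ to $BV_+$ adds to $\Ker\qfrak/\im\qfrak$ only a summand $\zed$ in degree zero, which lifts to $ku$. It therefore suffices to check the hypothesis on $\calh^*$ or $\calh_*$.

\subsection{The cohomology functor}

\begin{lem}\label{lem:complete}
For $M=ku^*(BV)$ and $n\in\zed$, the map $M^n\to\lim_kM^n/v^kM^{n+2k}$ is bijective.
\end{lem}

\begin{proof}
The cofibres $E_k$ of $v^k$ form the Postnikov tower of $ku$. The groups $\hz^m(BV)$ are finite, hence so are the groups $E_k^m(BV)$. The Milnor sequence then gives $M^n\cong\lim_kE_k^n(BV)$. This isomorphism is the composite of the given map with the limit of the injections $M^n/v^kM^{n+2k}\to E_k^n(BV)$, so both factors are bijective.
\end{proof}

\begin{thm}\label{thm:cohom}
The following statements hold naturally in $V$.
\begin{enumerate}
\item There are isomorphisms
\[
\tors ku^*(BV_+)=\ann ku^*(BV_+)\cong\im\qfrak,\qquad ku^*(BV_+)/v\cong\Ker\qfrak,
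\]
and \eqref{eqn:pullback} is a pullback for $M=ku^*(BV_+)$.
\item The map $\tors ku^n(BV_+)\to ku^n(BV_+)/v$ is bijective for $n$ odd. For $n=2d>0$, it is injective with cokernel $p_d\Ibar(V^\sharp)$.
\item One has $\cotors ku^*(BV_+)=\zed[v]\oplus C^*$, where $C^*=\cotors ku^*(BV)$ vanishes in odd degrees and $C^{2d}\cong\Ptwo^d(V^\sharp)$ for all $d\in\zed$. Multiplication by $v$ corresponds to the inclusion of ideals and, for $d>0$, there is an isomorphism of short exact sequences
\[
\xymatrix{
0\ar[r]&C^{2d+2}\ar[r]^v\ar[d]_\cong&C^{2d}\ar[r]\ar[d]_\cong&p_d\Ibar(V^\sharp)\ar[r]\ar@{=}[d]&0\\
0\ar[r]&\Ptwo^{d+1}(V^\sharp)\ar[r]&\Ptwo^d(V^\sharp)\ar[r]^{\sigma_d}&p_d\Ibar(V^\sharp)\ar[r]&0.
}
\]
\end{enumerate}
\end{thm}

\begin{proof}
The generators of $\calh^*$ in Proposition \ref{prop:Hcohom} lift to products of Euler classes. Hence Lemma \ref{lem:lift} applies, and gives (1) and (2).

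Put $M=ku^*(BV)$. For $n$ odd, (2) gives $M^n=\ann M^n+vM^{n+2}$, so $vM^n=v^2M^{n+2}=v^3M^{n+4}=\cdots$. This group is zero by Lemma \ref{lem:complete}, whence $C^n=0$.

For $d\le0$, the map $v:C^{2d+2}\to C^{2d}$ is bijective, because $\calh^{2d}=0$. Also $M^0=C^0$, because $\hz^0(BV)=0$. For $d\ge1$, multiplication by $v^d$ therefore identifies $C^{2d}$ with the subgroup $F^d=v^dM^{2d}$ of $M^0$, and
\[
F^d/F^{d+1}\cong\calh^{2d}\cong p_d\Ibar(V^\sharp).
\]
By (b), $[z]\mapsto1-v\,e(L_z)$ defines a natural ring homomorphism $\alpha:\zed[V^\sharp]\to ku^0(BV_+)$, and
\[
\alpha(\eps_{z_1}\cdots\eps_{z_d})=v^d\,e(L_{z_1})\cdots e(L_{z_d}).
\]
Thus $\alpha$ maps $\Pz^d(V^\sharp)$ into $F^d$. By Proposition \ref{prop:Hcohom}, the induced map to $F^d/F^{d+1}\cong p_d\Ibar(V^\sharp)$ sends $\eps_{z_1}\cdots\eps_{z_d}$ to the function $z_1\cdots z_d$; in other words, it is $\sigma_d$. By Proposition \ref{prop:char}(1), $\alpha$ is bijective on each graded piece, and so induces isomorphisms
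\[
\Pz^d(V^\sharp)/\Pz^k(V^\sharp)\cong F^d/F^k\qquad(k\ge d).
\]
Take the limit over $k$, using Proposition \ref{prop:char}(3) and Lemma \ref{lem:complete}. This gives $\Ptwo^d(V^\sharp)\cong F^d$, compatibly with the inclusions and with $\sigma_d$, which proves (3).
\end{proof}

\begin{rem}
For $d>0$, the theorem identifies $ku^{2d}(BV)$ with the group of pairs $(a,f)\in\Ptwo^d(V^\sharp)\times S^{2d}$ such that $Q_0f=Q_1f=0$ and $2^{-d}\hat a(g)\equiv f(g)\bmod2$ for all $g\in V$.
\end{rem}

\subsection{The homology functor}

The rank one case is well known; the proof is included so as to fix generators.

\begin{lem}\label{lem:rank1}
For $d\ge1$, the group $ku_{2d-1}(B\zed/2)$ is cyclic of order $2^d$ and contains no non-zero $v$-torsion. There are generators $\beta_d$ with $v\beta_d=2\beta_{d+1}$ and $\pi\beta_d=b_d$.
\end{lem}

\begin{proof}
The space $B\zed/2$ is the circle bundle of the square of the tautological line bundle $L$ on $\mathbb{C}P^\infty$. The Euler class of this square is $2e-ve^2$, where $e=e(L)$. The $\zed[v]$-module $ku_*(\mathbb{C}P^\infty_+)$ is free on the classes $u_0,u_1,\dots$ dual to the powers of $e$, so $e\cap u_i=u_{i-1}$ (with $u_{-1}=0$). By the Gysin sequence, $ku_{\mathrm{odd}}(B\zed/2)$ is the cokernel of cap product with $2e-ve^2$, shifted up by one degree. It is thus generated over $\zed[v]$ by the images $\beta_d$ of the $u_{d-1}$, subject to the relations $2\beta_1=0$ and $2\beta_{d+1}=v\beta_d$.

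In degree $2d-1$, this presents a cyclic group of order $2^d$ generated by $\beta_d$. Since $v\beta_d=2\beta_{d+1}$ also has order $2^d$, multiplication by $v$ is injective. The kernel of $\pi$ in degree $2d-1$ is the image of $v$, which is generated by $2\beta_d$; hence $\pi\beta_d\neq0$.
\end{proof}

\begin{thm}\label{thm:hom}
The following statements hold naturally in $V$.
\begin{enumerate}
\item There are isomorphisms
\[
\tors ku_*(BV_+)=\ann ku_*(BV_+)\cong\im\qfrak,\qquad ku_*(BV_+)/v\cong\Ker\qfrak,
\]
and \eqref{eqn:pullback} is a pullback for $M=ku_*(BV_+)$.
\item There is a short exact sequence
\[
0\to\tors ku_*(BV_+)\to ku_*(BV_+)/v\to(\cotors ku_*(BV_+))/v\to0,
\]
whose last term is $\zed$ in degree $0$, is $q_d\Pbar(V)$ in degree $2d-1>0$, and is zero in all other degrees.
\item The module $C_*=\cotors ku_*(BV)$ vanishes in even degrees. For $d>0$, there are isomorphisms $C_{2d-1}\cong R^d_\zed(V)$, which give an isomorphism of short exact sequences
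\[
\xymatrix{
0\ar[r]&C_{2d-1}\ar[r]^v\ar[d]_\cong&C_{2d+1}\ar[r]\ar[d]_\cong&q_{d+1}\Pbar(V)\ar[r]\ar@{=}[d]&0\\
0\ar[r]&R^d_\zed(V)\ar[r]^2&R^{d+1}_\zed(V)\ar[r]&q_{d+1}\Pbar(V)\ar[r]&0.
}
\]
Under the self-duality of Corollary \ref{cor:dual}, the lower left map is dual to the projection $R^{d+1}_\zed\to R^d_\zed$.
\end{enumerate}
\end{thm}

\begin{proof}
The generators $g_*b_d$ of $\calh_*$ in Proposition \ref{prop:Hhom} lift to the classes $g_*\beta_d$. Hence Lemma \ref{lem:lift} applies, and gives (1) and (2), together with exact sequences
\[
0\to C_{n-2}\xrightarrow{v}C_n\to\calh_n\to0.
\]
As $C_n=0$ for $n<0$, the even degree groups vanish. The spaces $q_j\Pbar(V)$ and $p_j\Ibar(V)$ have the same dimension, so Proposition \ref{prop:char}(1) gives
\[
|C_{2d-1}|=\prod_{j=1}^d|q_j\Pbar(V)|=|R^d_\zed(V)|.
\]

Define a natural homomorphism
\[
\theta_d:\Pz(V)\to C_{2d-1},\qquad\sum_ga_g[g]\mapsto\sum_ga_g\,g_*\beta_d,
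\]
and suppose that $\theta_d(a)=0$. Pushing forward along $x:V\to\zed/2$ shows that $m\beta_d$ is $v$-torsion, where $m=\sum_{x(g)=1}a_g$. By Lemma \ref{lem:rank1}, $2^d$ divides $m$. Since $\sum_ga_g=0$, one has $\hat a(x)=-2m$. Thus $2^{d+1}$ divides $\hat a(x)$ for every $x$, and $a\in\Pz^{d+1}(V)$ by Proposition \ref{prop:char}(2). Consequently
\[
|R^d_\zed(V)|\le|\im\theta_d|\le|C_{2d-1}|=|R^d_\zed(V)|.
\]
Both inequalities are equalities, so $\theta_d$ induces an isomorphism $R^d_\zed(V)\cong C_{2d-1}$.

The relation $v\beta_d=2\beta_{d+1}$ gives $v\theta_d(a)=\theta_{d+1}(2a)$, so the left square commutes. The right square commutes because $\theta_{d+1}(\eps_g)=-g_*\beta_{d+1}$ maps to the class of $\eps_g$ in $q_{d+1}\Pbar(V)$, by Proposition \ref{prop:Hhom}. The final assertion is Corollary \ref{cor:dual}.
\end{proof}

\end{document}
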